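\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{question}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{On algebraic closure and Galois groups\\ in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

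\begin{abstract}
We settle the remaining case of a question of Sela, by showing that in the free group of rank three the algebraic closure of every set equals its definable closure. More generally, we solve the inverse Galois problem for free groups: a non-trivial finite group of automorphisms of a free group arises as a Galois group precisely when its fixed subgroup has rank at least three.
\end{abstract}

\section{Introduction}

This paper determines the ways in which the algebraic closure $\acl(A)$ of a subset $A$ of a free group can differ from its definable closure $\dcl(A)$. An element lies in $\acl(A)$ if it is one of finitely many solutions of a first-order formula with parameters in $A$, and in $\dcl(A)$ if it is the only solution of such a formula (see \S\ref{sec:prelim}). Our first application completes the answer to a question posed by Sela in 2008.

\begin{question}[Sela, see \cite{OHV}]\label{q:sela}
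Let $F$ be a free group of finite rank and let $A\subseteq F$. Is $\acl(A)=\dcl(A)$?
\end{question}

Ould Houcine and Vallino \cite{OHV} described $\acl(A)$ by means of a JSJ decomposition, and proved that $\dcl(A)$ is a free factor of it. They deduced that the answer is positive in rank two, and they gave a counterexample in every rank $n\geq4$. We decide the rank which their results leave open.

\begin{thm}\label{thm:three}
Every subset $A$ of the free group of rank three satisfies $\acl(A)=\dcl(A)$.
\end{thm}

The difference between the two closures is measured by the \emph{Galois group} $\Gal(A)$. This is the finite group of automorphisms of $\acl(A)$ induced by the automorphisms of $F$ that fix $A$ pointwise, and its fixed subgroup is $\dcl(A)$. Question \ref{q:sela} asks whether it is always trivial. We characterize all the Galois groups, together with their actions.

\begin{thm}\label{thm:main}
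Let $V$ be a free group of finite rank and let $G\leq\Aut(V)$ be a non-trivial finite group. The following are equivalent.
\begin{enumerate}
\item There are a free group $F\geq V$ of finite rank and a set $A\subseteq F$ with $\acl(A)=V$ and $\Gal(A)=G$.
\item The fixed subgroup of $G$ has rank at least three.
\end{enumerate}
\end{thm}

In particular, every finite group is the Galois group of a set of three elements in some free group.

The two implications use different ideas. For the obstruction (\S\ref{sec:splittings}), we find a free splitting of a rigid JSJ vertex group which is invariant under the Galois group. If the fixed subgroup has rank two, coning off its minimal subtree gives a cyclic splitting, which rigidity forbids. The realization (\S\ref{sec:realization}) develops the example of \cite{OHV}, an HNN extension along a cyclic group. We replace the annulus of that extension by a planar surface, whose boundary components can be permuted by braids. A cancellation argument (\S\ref{sec:powers}) then controls all the endomorphisms that fix $A$. In \S\ref{sec:degree} we deduce that the largest degree of an algebraic element in the free group of rank $n$ is $n^{\Theta(n)}$.

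\section{Preliminaries}\label{sec:prelim}

Throughout, $F$ is a non-abelian free group of finite rank, and $g\sim h$ means that $g$ and $h$ are conjugate. An element is \emph{root-free} if it is non-trivial and not a proper power. We use freely that roots in $F$ are unique, that maximal cyclic subgroups are malnormal, and that no non-trivial element is conjugate to its inverse.

\begin{defn}[Closures]
Let $A\subseteq F$. The \emph{algebraic closure} $\acl(A)$ is the union of the finite subsets of $F$ that are definable in the language of groups with parameters in $A$. The \emph{definable closure} $\dcl(A)$ is the union of the singletons that are so definable. Both are subgroups, and neither changes when $A$ is replaced by $\langle A\rangle$ or by $\dcl(A)$. We therefore usually take $A$ to be a subgroup.
\end{defn}

\begin{defn}[Galois group]
Let $\Aut(F/A)$ be the group of automorphisms of $F$ fixing $A$ pointwise. We denote by $\Gal(A)$ its image in $\Aut(\acl(A))$.
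\end{defn}

Elements of $\acl(A)$ have finite orbits under $\Aut(F/A)$, and elements of $\dcl(A)$ are fixed. In particular, both closures of the trivial subgroup are trivial.

\begin{fact}[\cite{OHV}]\label{fact:ohv}
Let $A\leq F$.
\begin{enumerate}
\item If $A$ is abelian then $\acl(A)=\dcl(A)$.
\item If $A$ is non-abelian then $\acl(A)$ is the set of elements with finite $\Aut(F/A)$-orbit. Its rank is at most $\rk F$, and $\dcl(A)$ is a free factor of it.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{OH,PS12}]\label{fact:homog}
Two finite tuples in $F$ that satisfy the same formulas lie in the same $\Aut(F)$-orbit.
\end{fact}

The next two lemmas are routine consequences.

\begin{lem}\label{lem:orbits}
If $A\leq F$ is non-abelian, then $\Gal(A)$ is finite and $\dcl(A)$ is the fixed subgroup of $\Aut(F/A)$.
\end{lem}

\begin{proof}
The group $\acl(A)$ has finitely many generators, each with a finite orbit, so $\Gal(A)$ is finite. Let $\bar d$ be a finite generating tuple of $D=\dcl(A)$, and let $g$ be fixed by $\Aut(F/A)=\Aut(F/D)$. By Fact \ref{fact:ohv}, $g$ satisfies a formula with parameters $\bar d$ that has finitely many solutions. Choose one with the fewest solutions. All of them satisfy the same formulas over $\bar d$, so by Fact \ref{fact:homog} they lie in the $\Aut(F/D)$-orbit of $g$. Hence $g$ is the only solution, and $g\in\dcl(D)=D$.
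\end{proof}

\begin{lem}\label{lem:factor}
Let $A\leq F$ be non-abelian and let $F_0$ be the smallest free factor containing $A$. Then $\acl(A)$, $\dcl(A)$ and $\Gal(A)$ are the same in $F_0$ as in $F$.
\end{lem}

\begin{proof}
The group $\Aut(F/A)$ preserves $F_0$, and restriction maps it onto $\Aut(F_0/A)$. Write $F=F_0*F_1$. Conjugating $F_1$ by the powers of a non-trivial element of $F_0$ shows that every element outside $F_0$ has an infinite orbit. Now apply Fact \ref{fact:ohv} and Lemma \ref{lem:orbits}.
\end{proof}

\begin{fact}[\cite{Cul,Zim}]\label{fact:graph}
Every finite group of automorphisms of a free group of finite rank is induced by an action on a finite connected graph that fixes the base point.
\end{fact}

This gives a well-known form of the theorem of Dyer and Scott \cite{DS}.

\begin{lem}\label{lem:complement}
If $V$ is free of finite rank and $G\leq\Aut(V)$ is finite, then $V=\Fix(G)*W$ for some $G$-invariant subgroup $W$.
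\end{lem}

\begin{proof}
Realize $G$ on a pointed graph. Let $\Delta$ be the component of the base point in the subgraph of fixed vertices and fixed oriented edges. An element of $\Fix(G)$ is represented by a unique reduced loop, which $G$ must fix edge by edge. So $\Fix(G)=\pi_1(\Delta)$. Collapse a maximal tree of $\Delta$, making $\Delta$ a rose. Deleting the petals leaves a connected $G$-invariant graph, and $W$ is its fundamental group.
\end{proof}

\begin{defn}[Splitting]
A \emph{splitting} of a group is an action without inversions on a simplicial tree. It is \emph{non-trivial} if no vertex is fixed by the whole group, \emph{free} if the edge stabilizers are trivial, and \emph{cyclic} if they are trivial or infinite cyclic. It is \emph{relative} to a family of subgroups if each of them fixes a vertex. In a splitting of $F$ we write $F_y$ for the stabilizer of a vertex or an edge $y$. For a vertex $v$ we put
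\[
\mathcal P_v=\{F_e\mid e\text{ is an edge at }v\}.
\]
\end{defn}

The vertex stabilizers of a non-trivial free splitting are proper free factors. If $T$ is a splitting of $F$ and $S$ is a splitting of $F_v$ relative to $\mathcal P_v$, one can \emph{blow up} $T$ by equivariantly replacing the vertices in the orbit of $v$ by copies of $S$. The result is a splitting of $F$ that contains $S$ as an $F_v$-invariant subtree. Its edge stabilizers are those of $T$ and the conjugates of those of $S$.

We need the following properties of the canonical relative JSJ tree. The first three are in \cite[Theorem 9.18]{GL}; the vertex $x$ is rigid because a surface vertex group meets the relative subgroup in a cyclic group. For the fourth see \cite{OHV} or \cite[Proposition 6.1]{PS16}.

\begin{fact}\label{fact:jsj}
Let $D\leq F$ be finitely generated, non-abelian, and contained in no proper free factor. There is a minimal splitting $T$ of $F$, possibly a point, with a vertex $x$ fixed by $D$, such that:
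\begin{enumerate}
\item Edge stabilizers are infinite cyclic, vertex stabilizers are finitely generated, and the stabilizers of the neighbors of $x$ are maximal cyclic subgroups of $F$.
\item $\Aut(F/D)$ preserves $F_x$ and permutes $\mathcal P_x$.
\item $F_x$ fixes a vertex in every cyclic splitting of $F$ relative to $D$.
\item $F_x\leq\acl(D)$.
\end{enumerate}
\end{fact}

Finally, we use the relative version of Fact \ref{fact:graph}, due to Hensel and Kielak.

\begin{fact}[\cite{HK}]\label{fact:hk}
Let $R=R_1*\dots*R_k*B$ be a non-abelian free group of finite rank, with all $R_i\neq1$. Let $G\leq\Aut(R)$ be a finite group permuting the conjugacy classes of the $R_i$. Then $R$ has a free splitting whose non-trivial vertex stabilizers are exactly the conjugates of the $R_i$, and which extends to an action of $R\rtimes G$.
\end{fact}

\section{Invariant splittings}\label{sec:splittings}

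\subsection{From free splittings to cyclic splittings}

The first lemma is a form of a theorem of Shenitzer and Swarup \cite{She,Swa}. We include a proof by core graphs.

\begin{lem}\label{lem:unfold}
Let $T$ be a minimal non-trivial splitting of $F$ with infinite cyclic edge stabilizers and finitely generated vertex stabilizers. Then for some vertex $v$ the group $F_v$ has a non-trivial free splitting relative to $\mathcal P_v$.
\end{lem}

\begin{proof}
Let $Y$ be a Cayley tree of $F$. For a vertex or an edge $y$ of $T$, let $Y_y\subseteq Y$ be the minimal $F_y$-invariant subtree. The graphs $F\backslash T$ and $F_y\backslash Y_y$ are finite. So the pairs $(y,\varepsilon)$, where $\varepsilon$ is an edge of $Y_y$, form finitely many $F$-orbits. Since $F$ acts freely on the edges of $Y$, each $\varepsilon$ lies in only finitely many $Y_y$.

Fix an edge $\varepsilon$ that lies in $Y_e$ for some edge $e$ of $T$. The edges $e$ with this property form a finite non-empty forest. Let $v$ be a leaf of this forest and $e$ its unique edge at $v$. Let $\bar\varepsilon$ be the image of $\varepsilon$ in the core graph $\Delta=F_v\backslash Y_v$.

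Each $F_v$-orbit of edges $e'$ at $v$ gives a loop $F_{e'}\backslash Y_{e'}\to\Delta$. The number of times this loop crosses $\bar\varepsilon$ is the number of edges $e''$ in the orbit with $\varepsilon\subseteq Y_{e''}$. Thus the loop of $e$ crosses $\bar\varepsilon$ exactly once, and the other loops avoid it. It follows that $\bar\varepsilon$ is non-separating, and that
\[
F_v=B*\langle z\rangle,\qquad B=\pi_1(\Delta\smallsetminus\bar\varepsilon),
\]
where $\langle z\rangle$ is conjugate to $F_e$ in $F_v$, and the stabilizers of the edges in the other orbits are conjugate into $B$. If $B$ were trivial, there would be no other orbits and $F_v=F_e$. Then $v$ would have degree one in $T$, contrary to minimality.
\end{proof}

The following proposition is the only place where the rank of the fixed subgroup enters the obstruction. The tree in its proof is a variant of Guirardel's skeleton of a transverse covering \cite{Gui}.

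\begin{prop}\label{prop:cone}
Let $R$ be a free group of finite rank and let $G\leq\Aut(R)$ be a non-trivial finite group such that $D=\Fix(G)$ has rank two. Let $\mathcal P$ be a $G$-invariant union of finitely many conjugacy classes of infinite cyclic subgroups. If $R$ has a non-trivial free splitting relative to $\mathcal P$, then it has a non-trivial cyclic splitting relative to $\mathcal P\cup\{D\}$.
\end{prop}

\begin{proof}
There is a unique smallest free factor system that carries $\mathcal P$ \cite[\S2.6]{BFH}. It is $G$-invariant by uniqueness, and its factors are proper by assumption. Fact \ref{fact:hk} gives a non-trivial free splitting $S$ of $R$, relative to $\mathcal P$, which extends to $R\rtimes G$. We subdivide so that $R\rtimes G$ acts without inversions. If $D$ fixes a vertex of $S$ we are done, so assume it does not, and let $S_D$ be its minimal subtree.

The fixed points of the finite group $G$ form a non-empty subtree $S^G$. Since $D$ commutes with $G$ in $R\rtimes G$, it preserves $S^G$, and so $S_D\subseteq S^G$. Suppose $r\in R$ takes an edge $e$ of $S_D$ into $S_D$. For every $\theta\in G$ we have
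\[
\theta(r)\cdot e=\theta r\theta^{-1}\cdot e=r\cdot e.
\]
Edge stabilizers in $R$ are trivial, so $\theta(r)=r$, and hence $r\in D$. Therefore the stabilizer of $S_D$ in $R$ is $D$, and distinct translates of $S_D$ have no edge in common.

Define a graph $S'$ as follows. For every translate of $S_D$, delete its edges and join its vertices to a new cone point. Clearly $S'$ is connected and $R$ acts on it. A cycle in $S'$ would give a closed path in $S$, on replacing each passage through a cone point by a segment in the corresponding translate. This path would be reduced, since the translates have no common edges. So $S'$ is a tree.

The stabilizer of an old edge is trivial. The stabilizer of a new edge is conjugate to the stabilizer in $D$ of a vertex of $S_D$. This is a proper free factor of $D$, so it is trivial or infinite cyclic. The old vertices keep their stabilizers, and the cone points have stabilizers conjugate to $D\neq R$. Thus $S'$ is a non-trivial cyclic splitting relative to $\mathcal P\cup\{D\}$.
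\end{proof}

\subsection{Twists}

Dehn twists give an upper bound for the algebraic closure, as in \cite{OHV}. We use the following version in both directions of Theorem \ref{thm:main}.

\begin{lem}\label{lem:twist}
Let $x$ be a vertex in a splitting of $F$, and suppose that every member of $\mathcal P_x$ is a maximal cyclic subgroup of $F$. Then every $g\notin F_x$ has an infinite orbit under $\Aut(F/F_x)$. In particular, $\acl(A)\leq F_x$ for every $A\subseteq F_x$.
\end{lem}

\begin{proof}
Let $e$ be the first edge of the segment $[x,gx]$ and let $C=\langle c\rangle=F_e$. Collapse all the edges outside the orbit of $e$, and let $P\geq F_x$ be the stabilizer of the image of $x$. Then $g\notin P$. We find $\sigma\in\Aut(F/P)$ with $\sigma^k(g)\neq g$ for all $k\neq0$.

\smallskip\noindent\emph{Case 1:} $F=P*_CQ$. Let $\sigma$ conjugate $Q$ by $c$. Write $g=p_0q_1p_1\cdots q_np_n$ with $n\geq1$, $q_i\in Q\smallsetminus C$, $p_i\in P$, and $p_i\notin C$ for $0<i<n$. Then
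\[
g^{-1}\sigma^k(g)=p_n^{-1}\cdots p_1^{-1}\,(q_1^{-1}c^kq_1c^{-k})\,p_1\cdots p_n.
\]
The middle term is not in $C$, by malnormality. So the product is non-trivial, by the normal form theorem.

\smallskip\noindent\emph{Case 2:} $F=\langle P,t\mid tct^{-1}=c'\rangle$. Let $\sigma(t)=tc$. Write $g=p_0t^{\epsilon_1}p_1\cdots t^{\epsilon_n}p_n$ in reduced form, with $n\geq1$. Applying $\sigma^k$ gives a reduced form again. Since $\sigma(t^{-1})=t^{-1}c'^{-1}$, we may assume by symmetry that $\epsilon_1=1$. Suppose $\sigma^k(g)=g$. Then $n\geq2$, and by Britton's lemma $g^{-1}\sigma^k(g)$ has a pinch between $t^{-\epsilon_2}$ and $t^{\epsilon_2}$ in its middle. If $\epsilon_2=1$ this says $p_1^{-1}c^kp_1\in tCt^{-1}$, so $p_1t\in C$, which is false. If $\epsilon_2=-1$ it says $p_1^{-1}c^kp_1c^{-k}\in C$, so $p_1\in C$, and the form of $g$ was not reduced.
\end{proof}

\subsection{Definable closures of rank two}

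\begin{prop}\label{prop:two}
Let $A\subseteq F$. If $\dcl(A)$ has rank at most two, then $\acl(A)=\dcl(A)$.
\end{prop}

\begin{proof}
Put $D=\dcl(A)$. By Fact \ref{fact:ohv} we may assume that $\rk D=2$, and by Lemma \ref{lem:factor} that $D$ lies in no proper free factor. Take $T$ and $x$ from Fact \ref{fact:jsj} and let $R=F_x$. The image $G$ of $\Aut(F/D)$ in $\Aut(R)$ is finite, because $R\leq\acl(D)$. Its fixed subgroup is $D$, by Lemma \ref{lem:orbits}.

If $T$ is a point then $R=F$, so $D$ is a free factor by Lemma \ref{lem:complement}, and $D=F$. Otherwise, let $v$ be the vertex given by Lemma \ref{lem:unfold}. If $v$ were not in the orbit of $x$, we could blow it up and collapse the edges of $T$. This would give a non-trivial free splitting of $F$ relative to $D$, which does not exist. Hence $R$ has a non-trivial free splitting relative to $\mathcal P_x$.

Suppose $G\neq1$. By Proposition \ref{prop:cone}, $R$ has a non-trivial cyclic splitting relative to $\mathcal P_x\cup\{D\}$. Blowing up $x$ gives a cyclic splitting of $F$ relative to $D$ in which $R$ fixes no vertex, contrary to Fact \ref{fact:jsj}(3). So $G=1$ and $R=D$.

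Let $e$ be an edge from $x$ to a neighbor $z$. Then $F_e=D\cap F_z$ is a non-trivial subgroup of the maximal cyclic group $F_z$. Being a fixed subgroup, $D$ is closed under taking roots, so $F_e=F_z$. Lemma \ref{lem:twist} now gives $\acl(A)\leq R=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
We may assume that $\langle A\rangle$ is non-abelian. By Fact \ref{fact:ohv}, $\dcl(A)$ is a free factor of $\acl(A)$, and $\rk\acl(A)\leq3$. If the free factor were proper it would have rank at most two, contradicting Proposition \ref{prop:two}.
\end{proof}

\section{Products of high powers}\label{sec:powers}

We now prepare the converse. The first lemma recovers conjugacy classes from a product of high powers, and the second recovers an element from conjugacy classes.

\begin{defn}[Multiplicity]
For a root-free $x\in F$ and any $z\in F$, let $\mu_x(z)=k$ if $z\sim x^k$, and let $\mu_x(z)=0$ if $z$ is conjugate to no power of $x$. Note that $\mu_x(z^e)=e\mu_x(z)$ for all $e\in\mathbb Z$.
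\end{defn}

With a different constant, the next lemma also follows from the gap for stable commutator length of integral chains \cite{Tao}. We prove it directly with the counting functions of Brooks \cite{Bro}.

\begin{lem}\label{lem:powers}
If $z_1^N\cdots z_M^N=1$ in $F$ and $N\geq6M$, then $\sum_k\mu_x(z_k)=0$ for every root-free $x$.
\end{lem}

\begin{proof}
Otherwise, choose a root-free cyclically reduced word $x$ of maximal length for which the sum is non-zero. Replace $x$ by its lexicographically least cyclic permutation. This is a Lyndon word, so no proper non-empty prefix of $x$ is also a suffix \cite[Chapter 5]{Lot}. Thus two occurrences of $x$ in a word never overlap, and the same holds for $x^{-1}$.

Let $h(g)$ be the number of occurrences of $x$ in the reduced word $g$, minus the number of occurrences of $x^{-1}$. Then $h(g^{-1})=-h(g)$. If there is no cancellation in $gg'$, at most one occurrence of each of $x^{\pm1}$ straddles the junction, so $|h(gg')-h(g)-h(g')|\leq1$. In general, we separate the cancelled part and apply this three times, to get
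\begin{equation}\label{eq:defect}
|h(gg')-h(g)-h(g')|\leq3.
\end{equation}

Write $z\neq1$ as a reduced word $pz_0p^{-1}$ with $z_0$ cyclically reduced. Let $\bar h(z)$ be the number of occurrences of $x$ per period in the periodic word $z_0^\infty$, minus that of $x^{-1}$, and put $\bar h(1)=0$. This is an integer-valued class function with $\bar h(z^e)=e\bar h(z)$. We have $|h(z^N)-h(z_0^N)|\leq2$ and $|h(z_0^N)-N\bar h(z)|\leq1$. Together with \eqref{eq:defect} this gives
\[
N\Big|\sum\nolimits_k\bar h(z_k)\Big|\leq3M+3(M-1)<N.
\]
The sum is an integer, and therefore
\begin{equation}\label{eq:sum}
0=\sum_k\bar h(z_k)=\sum_y\bar h(y)\sum_k\mu_y(z_k).
\end{equation}
Here $y$ runs over cyclically reduced representatives, including $x$, of the root-free elements up to conjugacy and inversion.

If $|y|>|x|$, the inner sum vanishes by the choice of $x$. If $|y|<|x|$, an occurrence of $x^{\pm1}$ in $y^\infty$ would overlap its shift by one period, so $\bar h(y)=0$. If $|y|=|x|$, such an occurrence makes $x^{\pm1}$ a cyclic permutation of $y$. So $\bar h(y)=0$ for $y\neq x$, and $\bar h(x)=1$. Hence \eqref{eq:sum} reads $\sum_k\mu_x(z_k)=0$, a contradiction.
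\end{proof}

\begin{lem}\label{lem:trace}
Let $c,d$ be distinct elements of a basis of $F$, and put $s_i=c^id^{\,i^2}$. If $g,g'\in F$ and $gs_i\sim g's_i$ for four distinct integers $i$, then $g=g'$.
\end{lem}

\begin{proof}
The matrices $p=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $q=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free group of rank two \cite{San}. In it, the elements $q^2$ and $(pq)^kp^2(pq)^{-k}$, $k\geq0$, are independent. Indeed, they are a basis for the folded graph obtained from a ray labeled $pqpq\cdots$ by completing each $p$-edge to a $p$-cycle of length two and attaching a $q$-cycle of length two at the origin. So there is an embedding $\rho\colon F\to\mathrm{SL}_2(\mathbb Z)$ with $\rho(c)=p^2$ and $\rho(d)=q^2$. For $E=\rho(g)-\rho(g')$ we compute
\[
\rho(s_i)=\begin{pmatrix}1+16i^3&4i\\4i^2&1\end{pmatrix},\qquad
\tr\big(E\rho(s_i)\big)=16E_{11}i^3+4E_{12}i^2+4E_{21}i+E_{11}+E_{22}.
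\]
This polynomial in $i$ has four roots, so $E=0$.
\end{proof}

\section{The realization}\label{sec:realization}

We are ready to prove the main result, which we restate.

\begin{thm*}[\ref{thm:main}]
Let $V$ be a free group of finite rank. A non-trivial finite group $G\leq\Aut(V)$ equals $\Gal(A)$ for a subset $A$ of some free group $F\geq V$ of finite rank, with $\acl(A)=V$, if and only if $\rk\Fix(G)\geq3$.
\end{thm*}

The construction depends on the following data:
\begin{enumerate}
\item a free group $D_0$ of finite rank, with distinct basis elements $c,d$;
\item a non-trivial free group $W$, with a finite generating set $\Omega\not\ni1$;
\item an integer $L\geq4$.
\end{enumerate}
Let $U=D_0*W$ and $s_i=c^id^{\,i^2}$. List the $m=L|\Omega|$ elements $ws_i$, where $w\in\Omega$ and $1\leq i\leq L$, as $x_1,\dots,x_m$. Write $i(j)$ for the index $i$ used in $x_j$. Put $N=12m$ and define
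\[
F=U*\langle t_1,\dots,t_m\rangle,\qquad b_j=t_jx_j^{N i(j)}t_j^{-1},\qquad u=b_1b_2\cdots b_m,
\]
where the $t_j$ are new free generators. Finally, let
\[
D=\langle D_0,u\rangle,\qquad V=\langle U,u\rangle.
\]

Each $x_j$ is cyclically reduced of syllable length two in $D_0*W$, so it is root-free. Two elements $ws$ and $w's'$ of this kind are conjugate only if they are equal, and $(ws)^{-1}\sim w^{-1}s^{-1}$. No $s_i$ is the inverse of an $s_{i'}$. Hence
\begin{equation}\label{eq:distinct}
x_j\not\sim x_k^{\pm1}\quad\text{for }j\neq k.
\end{equation}
These statements hold in $F$ as well, because $U$ is a free factor.

\begin{lem}\label{lem:upper}
We have $V=U*\langle u\rangle=D*W$ and $\acl(D)\leq V$.
\end{lem}

\begin{proof}
Consider a graph of groups with two vertex groups: the abstract free product $U*\langle u\rangle$, and the free group on $z_1,\dots,z_m$. Join them by one edge identifying $u$ with $z_1^{Ni(1)}\cdots z_m^{Ni(m)}$, and by $m$ further edges with stable letters $t_j$ and relations $t_jx_jt_j^{-1}=z_j$. Eliminating $u$ and the $z_j$ shows that its fundamental group is $F$. So $V=U*\langle u\rangle$ is a vertex stabilizer in a splitting of $F$.

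The edge groups are generated by conjugates of $u$ and of the $x_j$. The word $u$ is cyclically reduced and contains the letter $t_1$ with exponent $+1$ exactly once, so it is root-free too. Lemma \ref{lem:twist} applies.
\end{proof}

Let $\Aut(W,\Omega)$ be the finite group of automorphisms of $W$ that preserve $\Omega$. We let it act on $V=D*W$ by the identity on $D$. The next lemma uses the Hurwitz action of the braid group.

\begin{lem}\label{lem:extend}
Every $\theta\in\Aut(W,\Omega)$ extends to an element of $\Aut(F/D)$.
\end{lem}

\begin{proof}
There is a permutation $\pi$ with $\theta(x_j)=x_{\pi(j)}$ and $i(\pi(j))=i(j)$. Extend $\theta|_U$ to $F$ by $t_j\mapsto t_{\pi(j)}$. This automorphism sends $u$ to $b_{\pi(1)}\cdots b_{\pi(m)}$.

For $j\neq k$, let $\beta_{jk}$ send $t_j$ to $b_kt_j$ and fix $U$ and the other $t_l$. It is an automorphism, since $b_k$ does not involve $t_j$. It sends $b_jb_k$ to $b_kb_j$, and fixes $b_l$ for $l\neq j$. So it exchanges adjacent factors $b_j,b_k$ in any product of $b_1,\dots,b_m$ in which each occurs once. A composition of such automorphisms therefore fixes $U$ and sends $b_{\pi(1)}\cdots b_{\pi(m)}$ back to $u$.
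\end{proof}

\begin{lem}\label{lem:endo}
Let $\varphi$ be an endomorphism of $F$ fixing $D$ pointwise. For every $w\in\Omega$ and $1\leq i\leq L$ there is $w'\in\Omega$ with $\varphi(w)s_i\sim w's_i$.
\end{lem}

\begin{proof}
The equation $u\,\varphi(u)^{-1}=1$ expresses the identity as a product of $2m$ $N$-th powers. Their bases are conjugate to $x_k^{i(k)}$ and $\varphi(x_k)^{-i(k)}$, for $1\leq k\leq m$. Since $N=6\cdot2m$, Lemma \ref{lem:powers} and \eqref{eq:distinct} give
\[
i(j)=\sum\nolimits_k i(k)\,\mu_{x_j}(\varphi(x_k))\qquad(1\leq j\leq m).
\]
So the $m\times m$ matrix $\big(\mu_{x_j}(\varphi(x_k))\big)$ has a non-zero entry in every row. By \eqref{eq:distinct} it has at most one in every column. Hence there are a permutation $\pi$ and integers $e_k$ with
\[
\varphi(x_k)\sim x_{\pi(k)}^{e_k},\qquad i(\pi(k))=e_k\,i(k).
\]
The $e_k$ are positive, and summing the second equation over $k$ shows that they all equal $1$. The lemma follows, as $\varphi$ fixes each $s_i$.
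\end{proof}

\begin{prop}\label{prop:realize}
We have $\acl(D)=V$ and $\Aut(W,\Omega)\leq\Gal(D)$. If $L>3|\Omega|$, then $\Gal(D)=\Aut(W,\Omega)$.
\end{prop}

\begin{proof}
Let $w\in\Omega$ and $\varphi\in\Aut(F/D)$. By Lemma \ref{lem:trace}, $\varphi(w)$ is determined by the conjugacy classes of $\varphi(w)s_1,\dots,\varphi(w)s_4$. By Lemma \ref{lem:endo} there are at most $|\Omega|^4$ possibilities for these. So $w\in\acl(D)$ by Fact \ref{fact:ohv}, and $V\leq\acl(D)$. Lemmas \ref{lem:upper} and \ref{lem:extend} now give the first assertion.

If $L>3|\Omega|$, some $w'\in\Omega$ satisfies $\varphi(w)s_i\sim w's_i$ for four values of $i$. Then $\varphi(w)=w'$ by Lemma \ref{lem:trace}. Thus $\varphi$ permutes $\Omega$, and its restriction to $V$ belongs to $\Aut(W,\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (1). Since $G\neq1$, we have $\acl(A)\neq\dcl(A)$. So $\langle A\rangle$ is non-abelian, and $\Fix(G)=\dcl(A)$ by Lemma \ref{lem:orbits}. This group has rank at least three by Proposition \ref{prop:two}.

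Assume (2). By Lemma \ref{lem:complement}, $V=\Fix(G)*W$, where $W$ is $G$-invariant and $G$ acts faithfully on it. We first find $\Omega$ with $\Aut(W,\Omega)=G$. Let $\Omega_1$ be the union of the $G$-orbits of the elements of a basis of $W$. Then $G_1=\Aut(W,\Omega_1)$ is a finite group containing $G$. The fixed subgroup of each non-trivial element of $G_1$ is a proper free factor of $W$, and so has infinite index. No group is a finite union of subgroups of infinite index \cite{Neu}, so some $y\in W$ has trivial stabilizer in $G_1$. Put
\[
\Omega=\Omega_1\cup\{\theta(y)^2\mid\theta\in G\}.
\]
Clearly $G\leq\Aut(W,\Omega)$. Conversely, let $\alpha\in\Aut(W,\Omega)$. The primitive elements of $\Omega$ are exactly those of $\Omega_1$. So $\alpha\in G_1$, and $\alpha(y)^2=\theta(y)^2$ for some $\theta\in G$. Then $\theta^{-1}\alpha$ fixes $y$, and $\alpha=\theta$.

Write $\Fix(G)=D_0*\mathbb Z$, so that $\rk D_0\geq2$, and perform the construction with $L=3|\Omega|+1$. By Lemma \ref{lem:upper}, sending the generator of $\mathbb Z$ to $u$ identifies the given group $V$ with $\langle U,u\rangle\leq F$. By Proposition \ref{prop:realize}, $A=D$ satisfies $\acl(A)=V$ and $\Gal(A)=G$.
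\end{proof}

\begin{cor}
Every finite group is isomorphic to $\Gal(A)$ for a three-element subset $A$ of a free group of finite rank.
\end{cor}

\begin{proof}
For the trivial group take a basis of the free group of rank three. If $G\neq1$, let it permute a free basis indexed by $G$ regularly, and add three fixed generators. Apply Theorem \ref{thm:main}, and replace $A$ by a basis of $\dcl(A)=\Fix(G)$.
\end{proof}

\section{Algebraic degree}\label{sec:degree}

Once the rank is at least four, one may ask how far from definable an algebraic element can be.

\begin{defn}[Degree]
The \emph{degree} of $g\in\acl(A)$ over $A$ is the size of its $\Gal(A)$-orbit. Let $\delta(n)$ be the supremum of the degrees over all subsets of the free group of rank $n$.
\end{defn}

By \cite{OHV}, $\delta(2)=1$ and $\delta(n)\geq2$ for $n\geq4$. Theorem \ref{thm:three} says that $\delta(3)=1$.

\begin{prop}
For every $n\geq2$ we have $\lfloor(n-2)/5\rfloor!\leq\delta(n)\leq(2n)!$. In particular, $\delta(n)=n^{\Theta(n)}$.
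\end{prop}

\begin{proof}
By Fact \ref{fact:ohv}, a Galois group in rank $n$ is a finite group of automorphisms of a free group of rank $r\leq n$. It embeds in $\mathrm{GL}_r(\mathbb Z)$, because the kernel of the action on the abelianization is torsion-free \cite{BT}. Its order therefore divides $(2r)!$, by Minkowski's theorem \cite{Min}.

For the lower bound we may assume $k=\lfloor(n-2)/5\rfloor\geq1$. In \S\ref{sec:realization} take $D_0=\langle c,d\rangle$ and $L=4$, and let $\Omega=\{y_1,\dots,y_k\}$ be a basis of $W$. Then $\rk F=2+k+4k\leq n$. By Proposition \ref{prop:realize}, the element $y_1\cdots y_k$ is algebraic over $D$, and all $k!$ of its reorderings lie in its orbit. By Lemma \ref{lem:factor}, adding free generators to $F$ does not change the degree.
\end{proof}

Several questions remain.
\begin{enumerate}
\item What is the least rank in which a given finite group occurs as a Galois group? In particular, which groups occur in rank four?
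\item Does $\log\delta(n)/(n\log n)$ converge, and to what?
\item Which actions in Theorem \ref{thm:main} can be realized with $\rk F=\rk V$?
\end{enumerate}

\end{document}
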